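# A tower gap between labelled calculi and display or Hilbert calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case cost of translating labelled sequent proofs into display proofs for primitive tense logics: it is a tower of exponentials of linear height. The lower bound already holds for the modal logic K.2 of confluent frames. We give formulas with cut-free labelled proofs of $O(n)$ sequents whose display proofs, even with cut, need a number of sequents that is a tower of height $n$. The same bound holds for Hilbert proofs, although K.2 is decidable in elementary time. This answers a question of Lyon in the negative, without any complexity assumption.

## 1. Introduction

Labelled calculi reason about named worlds of a Kripke frame. Display calculi and Hilbert systems reason with objects that can be read as formulas. For Kracht's primitive tense logics [10], all three prove the same theorems. We ask whether they do so equally efficiently.

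**Previous results.** The comparison goes back to Mints and Restall; see [16].

- Ciabattoni, Lyon, Ramanayake and Tiu [1] translated labelled proofs into display proofs for path axioms, whose frame conditions are Horn. Their translation does not cover confluence.
- Lyon [12] showed, for all primitive tense logics, that cut-free display proofs are polynomially equivalent to *strict* labelled proofs, whose sequents are oriented trees. He left open whether arbitrary labelled proofs can be made strict in polynomial time [12, §9].
- The survey [13] observes that translations out of the labelled formalism are much harder to find than translations into it. I know of no earlier superpolynomial separation of labelled from display calculi.
- For modal Hilbert systems, Hrubeš [8] proved exponential lower bounds. Jeřábek [9] proved exponential separations between extended Frege and substitution Frege systems.

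**New results.** Put $\mathrm{tow}(0)=1$ and $\mathrm{tow}(n+1)=2^{\mathrm{tow}(n)}$. The logic K.2 is K with the axiom $\Diamond\Box p\to\Box\Diamond p$. Its tense extension is Kt.2.

**Theorem 1.** There are formulas $\varphi_n$ of length $O(n)$, in seven variables and without past operators, with the following properties.

(a) $\varphi_n$ has a cut-free proof in the labelled calculus for K.2 with $O(n)$ sequents and $O(n^3)$ symbols.

(b) For all large $n$, every Hilbert proof of $\varphi_n$ in K.2 or Kt.2 has at least $\mathrm{tow}(n)$ lines. If the substitution rule is allowed, it has at least $\mathrm{tow}(n-1)$ lines.

(c) For all large $n$, every proof of $\varphi_n$ in Kracht's display calculus for Kt.2 has at least $\mathrm{tow}(n)$ sequents, even if cut is allowed and sequents may be reused. The same holds for every calculus that is *locally sound* in the sense of §2.

Since strict proofs translate polynomially into display proofs [12, §8], labelled proofs cannot be made strict within any elementary size bound.

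The lower bound is optimal up to a constant factor in the height of the tower, and no primitive logic behaves worse.

**Theorem 2.** For every finite set $P$ of primitive tense axioms there is a constant $c$ with the following property. If $\varphi$ has a cut-free labelled proof of height $h$ for $\mathrm{Kt}+P$, then it has a cut-free display proof of size at most $\mathrm{tow}(c\,(h+|\varphi|))$.

Theorem 1 is not a consequence of computational hardness. Gasquet [5] showed that satisfiability in K.2 is NEXPTIME-complete, and every theorem of K.2 has a labelled proof of elementary size (Proposition 3). What is non-elementary is the cost of Kripke completeness, that is, of turning an argument about confluent frames into a derivation from the axiom.

**The idea.** The labelled proof pushes a cycle of worlds through $3n$ layers and then reaches a contradiction. A Hilbert proof cannot say that the cycle returns to the same world. It can only say that it returns to a world that agrees on the formulas the proof mentions. We build models in which the cycle does not close, and in which every three layers exponentiate the number of worlds that must be told apart.

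The exponentiation step is the antichain construction known from arc colourings [6] and distributed colour reduction [2, 11]. Graph colouring was used to separate modal axioms from frame conditions by Hodkinson and Venema [7], among others. The upper bound adapts modal normal forms [4], type elimination [15] and Tait's cut reduction [17].

## 2. The calculi

Formulas are built from atoms, $\top,\bot,\neg,\wedge,\vee,\to$, the forward operators $\Box,\Diamond$, and the backward operators $\blacksquare,\blacklozenge$. A formula is *modalized* if it begins with one of these four operators. Its length is $|A|$. The size of a proof is its number of symbols. Logarithms have base 2.

### Hilbert proofs

The system $\mathsf H$ for Kt.2 has the following axioms:

- all substitution instances of tautologies;
- the schemata $\Box(A\to B)\to(\Box A\to\Box B)$, $\;A\to\Box\blacklozenge A$, $\;\Box A\leftrightarrow\neg\Diamond\neg A$, and their mirror images;
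- the schema $\Diamond\Box A\to\Box\Diamond A$.

Its rules are modus ponens and necessitation for $\Box$ and $\blacksquare$. Every Hilbert proof in K.2 is an $\mathsf H$-proof. A *modal step* is an axiom of the second or third kind, or a use of necessitation.

### Primitive axioms

We take primitive axioms in the normal form $A\to B_1\vee\dots\vee B_m$. Here $A$ and the $B_j$ are built from atoms, $\top,\wedge,\Diamond,\blacklozenge$. No atom occurs twice in $A$, and every atom of each $B_j$ occurs in $A$. Every primitive tense logic has such an axiomatization [10]. For Kt.2 the axiom is $\blacklozenge\Diamond p\to\Diamond\blacklozenge p$.

Each such formula $A$ or $B_j$ describes a rooted oriented tree, written $[A]$ or $[B_j]$. An atom gives one vertex marked by that atom, and $\top$ gives one unmarked vertex. Conjunction glues roots. The operator $\Diamond$ (respectively $\blacklozenge$) adds a new root with an edge to (respectively from) the old root. We write $o$ for the root of $[A]$ and $v_p$ for its vertex marked $p$.

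### Labelled proofs

We use the standard G3 calculus with geometric rules [14, 1]. A sequent is a finite directed graph whose vertices, the *labels*, carry signed formulas. A label $x$ carries $+A$ if $x:A$ is in the antecedent, and $-A$ if it is in the succedent. The *conjugate* $\bar E$ of a signed formula $E$ has the opposite sign.

Signed atoms are *literals*. The other signed formulas have *components*, as follows.

- *Conjunctive:* $+(A\wedge B)$ has components $+A,+B$; $-(A\vee B)$ has $-A,-B$; $-(A\to B)$ has $+A,-B$; $+\neg A$ has $-A$; and $+\top,-\bot$ have none.
- *Universal:* $+\Box A$ and $+\blacksquare A$ have component $+A$; $-\Diamond A$ and $-\blacklozenge A$ have component $-A$.
- *Disjunctive* and *existential* formulas are the conjugates of conjunctive and universal ones, with conjugate components.

For a modalized formula, *neighbour* means successor or predecessor, according to the direction of its operator.

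A sequent is initial if some label carries both $+p$ and $-p$. Read upwards, the logical rules are these.

- A conjunctive formula is replaced by its components.
- A disjunctive formula gives one premise for each component.
- A universal formula adds its component at a neighbour.
- An existential formula is replaced by a fresh neighbour carrying its component.

The *geometric rule* for $A\to\bigvee_j B_j$ applies to any edge-preserving map $g$ from $[A]$ to the sequent. Its $j$th premise adds a fresh copy of $[B_j]$, identifies its root with $g(o)$, and identifies each vertex marked $p$ with $g(v_p)$. We identify labels instead of writing equality atoms. For confluence this is the usual rule

$$
\frac{Rxy,\;Rxz,\;Ryw,\;Rzw,\;\Gamma\Rightarrow\Delta}{Rxy,\;Rxz,\;\Gamma\Rightarrow\Delta}\ (\mathrm{con}),\qquad w\text{ fresh}.
$$

It is also an instance of Lyon's non-strict rule [12, §4]: take the sequent variables annotated by $p$ to be empty and give them the same label. So Theorem 1(a) applies to his calculus too.

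A proof of $\varphi$ ends in a single label carrying $-\varphi$.

### Display proofs

Structures are given by $X::=A\mid I\mid{*X}\mid{\bullet X}\mid X\circ X$. Kracht's calculus ([10], reproduced in [12, §3]) has display postulates, logical rules, cut, and structural rules. The structural rules include weakening, contraction, associativity, commutativity and the unit laws. Each primitive axiom contributes the rule

$$
\frac{\psi(B_1)\vdash Z\quad\cdots\quad\psi(B_m)\vdash Z}{\psi(A)\vdash Z},
$$

where $\psi$ replaces $p,\top,\wedge,\Diamond,\blacklozenge$ by $X_p,\,I,\,\circ,\,{*}{\bullet}{*},\,\bullet$, respectively.

Call a calculus *locally sound* if there are a constant $b$ and a map $\tau$ from its sequents to formulas such that each of the following has an $\mathsf H$-derivation with at most $b$ modal steps:

- for every inference, including initial sequents, $\tau(\text{conclusion})$ from the formulas $\tau(\text{premise})$;
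- the formula $\varphi$ from $\tau(S)$, where $S$ is the end sequent expressing $\varphi$.

These derivations may apply necessitation to their hypotheses.

The display calculus for Kt.2, with cut, is locally sound. Under the standard formula translation $\tau$, each of its finitely many rule schemata becomes a derivable rule of $\mathsf H$ [10]. Each structure variable has a single polarity within a rule. Hence the translation of a rule instance is a substitution instance of one fixed derivable rule.

## 3. The formulas and their labelled proofs

Indices $i$ are taken modulo 3. The variables are $p_0,p_1,p_2$ and the *colours* $c_1,\dots,c_4$. Put $q_i=p_i\wedge p_{i+1}$ and

$$
\alpha=\bigwedge_i\,(q_i\to\Box p_i).
$$

Let $\beta$ be the conjunction of the following formulas, for $\gamma=1,\dots,4$:

$$
\begin{aligned}
&(\beta1)&&\Box(q_1\to c_1\vee c_2\vee c_3\vee c_4),\\
&(\beta2)&&\Diamond(q_1\wedge c_\gamma)\to\Box(q_2\to c_\gamma),\\
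&(\beta3)&&\Diamond(q_2\wedge c_\gamma)\to\Box(q_0\to c_\gamma),\\
&(\beta4)&&\Diamond(q_0\wedge c_\gamma)\to\Box(q_1\to\neg c_\gamma).
\end{aligned}
$$

Put $\theta_0=\alpha\wedge\beta$ and $\theta_{k+1}=\alpha\wedge\Box\theta_k$. For $n\ge1$ define

$$
\varphi_n=\neg\,(\Diamond q_0\wedge\Diamond q_1\wedge\Diamond q_2\wedge\Box\theta_{3n-1}).
$$

**Proof of Theorem 1(a).** We work upwards. For $k=0,\dots,3n$ we obtain labels $x^k_0,x^k_1,x^k_2$ such that:

- any two of them have a common predecessor;
- $x^k_i$ carries $+p_i$ and $+p_{i+1}$;
- if $k<3n$, then $x^k_i$ carries $+\theta_{3n-1-k}$.

Decomposing $-\varphi_n$ gives stage 0.

Given stage $k<3n$, use (con) to obtain a common successor $x^{k+1}_i$ of $x^k_i$ and $x^k_{i+1}$. The formula $\alpha$ at these two labels puts $+p_i$ and $+p_{i+1}$ at $x^{k+1}_i$. The side premises close in a constant number of steps. If $k+1<3n$, the boxed conjunct supplies the next $\theta$. Finally, $x^k_{i+1}$ is a common predecessor of $x^{k+1}_i$ and $x^{k+1}_{i+1}$.

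Now write $x_i=x_i^{3n-1}$ and $y_i=x_i^{3n}$. The label $x_i$ carries $+\beta$ and has successors $y_{i-1}$ and $y_i$. By $(\beta1)$ at $x_1$, the proof splits into four branches, each with some $+c_\gamma$ at $y_1$. Then $(\beta2)$ at $x_2$ puts $+c_\gamma$ at $y_2$, and $(\beta3)$ at $x_0$ puts it at $y_0$. Finally $(\beta4)$ at $x_1$ puts $-c_\gamma$ at $y_1$, which closes the branch.

Each stage uses a constant number of sequents, and each sequent has $O(n^2)$ symbols. ∎

**Proposition 3.** Every theorem of K.2 of length $\ell$ has a cut-free labelled proof of size at most $2^{2^{2^{O(\ell)}}}$.

*Proof.* Let $d$ be the modal depth of the theorem, and carry out exhaustive proof search without repeating an inference on a branch. Give the first label depth 0, so that every edge increases depth by one. Apply (con) only to pairs of labels of depth less than $d$, once per pair, allowing equal labels.

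If a branch has $n_k$ labels of depth $k$, then $n_{k+1}\le\ell n_k+n_k^2$. No label has depth greater than $d$. So branches have length $2^{2^{O(\ell)}}$.

Suppose a saturated branch stays open. Add a reflexive point as a successor of all labels of depth $d$. The resulting frame is confluent. Labels of depth $d$ carry no modal operators, so the usual truth lemma gives a countermodel. This is impossible, so all branches close. ∎

## 4. The lower bound

Fix $n\ge1$. Let $C_0=\{1,2,3,4\}$, and let $C_{t+1}$ consist of the subsets of $C_t$ of size $|C_t|/2$. The sizes $N_t=|C_t|$ are $4,6,20,184756,\dots$, and all are even. Distinct members of $C_{t+1}$ are incomparable under inclusion.

### 4.1 The models

For $0\le k\le3n$, let $\mu(k,i)$ be the number of multiples of 3 in the integer interval $[i,\,i+k+2]$. This depends only on $k$ and on $i$ modulo 3. We have $\mu(0,i)=1$ and $\mu(3n,i)=n+1$.

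For nonempty $U\subseteq C_n$, the model $M_U$ has three kinds of points:

- *grid points* $(k,i,v)$, with *layer* $0\le k\le 3n$, *position* $i\in\mathbb Z_3$ and *value* $v\in C_{n+1-\mu(k,i)}$, where we require $v\in U$ if $\mu(k,i)=1$;
- *roots* $r_a$, for $a\in U$;
- three *sinks* $\omega_0,\omega_1,\omega_2$.

Between grid points there are *right* and *left* edges:

$$
\begin{aligned}
(k,i,v)\to(k+1,i,v')\quad&\text{iff}\quad
\begin{cases}v'\in v&\text{if }i+k\equiv0,\\ v'=v&\text{otherwise;}\end{cases}\\[2pt]
(k,i,v)\to(k+1,i-1,v')\quad&\text{iff}\quad
\begin{cases}v'\notin v&\text{if }i\equiv1,\\ v'=v&\text{otherwise.}\end{cases}
\end{aligned}
$$

In each line, call the first case *marked*. A right or left edge extends the interval $[i,i+k+2]$ on that side. It is marked exactly when it increases $\mu$, so the conditions on values make sense.

The remaining edges are these:

- $r_a\to(0,i,a)$ for all $i$;
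- $(k,i,v)\to\omega_i$ for every grid point;
- edges from every sink and every point of layer $3n$ to every sink.

At $(k,i,v)$ the atoms $p_i$ and $p_{i+1}$ are true. If $k=3n$, so is $c_v$. At $\omega_i$ the atom $p_i$ is true. No other atoms are true anywhere. Thus $q_i$ holds exactly at the grid points of position $i$.

**Lemma 4.** $\varphi_n$ is false at every root of $M_U$.

*Proof.* Sinks satisfy no $q_i$ and see only sinks, so they satisfy every $\theta_k$.

A grid point of position $i$ and layer less than $3n$ sees only $\omega_i$ and points of positions $i$ and $i-1$. All of these satisfy $p_i$. So the point satisfies $\alpha$.

Consider $(3n-1,i,a)$. Clause $(\beta1)$ holds because every point of layer $3n$ has a colour. Clause $(\beta2)$ could fail only if $i=2$, and $(\beta3)$ only if $i=0$. In these cases both edges are unmarked, so both grid successors have the same colour. Clause $(\beta4)$ could fail only if $i=1$. Then the successors of position 0 have values outside $a$, and those of position 1 have values in $a$. So $\beta$ holds.

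By downward induction, every point of layer $k<3n$ satisfies $\theta_{3n-1-k}$. The lemma follows. ∎

**Lemma 5.**

(i) Any two successors $y,z$ of a point $x$ have a common successor, except possibly when $x=r_a$ and $\{y,z\}=\{(0,0,a),(0,1,a)\}$.

(ii) If $a,b\in U$ are distinct, then $(0,0,a)$ and $(0,1,b)$ have a common successor.

*Proof.* For (ii), take $(1,0,e)$ with $e\in a\setminus b$.

For (i), note that $y$ and $z$ are not roots, so each sees a sink. If one of them is a sink or lies in layer $3n$, it sees all sinks. If both have position $i$, both see $\omega_i$.

So we may assume $y=(k,i,u)$ and $z=(k,i+1,v)$ with $k<3n$. We look for a common successor $w=(k+1,i,e)$. If $x=r_a$ and $i\ne0$, take $e=a$.

It remains to treat $x=(k-1,i+1,a)$. The left edges $x\to y$ and $z\to w$ are both marked iff $i\equiv0$. The right edges $x\to z$ and $y\to w$ are both marked iff $i+k\equiv0$. There are four cases.

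- Neither pair is marked. Then $u=v=a$. Take $e=a$.
- Only the right edges are marked. Then $v\in a=u$. Take $e=v$.
- Only the left edges are marked. Then $u\notin a=v$. Take $e=u$.
- Both pairs are marked. Then $u\notin a$ and $v\in a$, so $u\ne v$. These are sets of equal size. Take $e\in u\setminus v$.

The requirement $e\in U$ can arise only in the first case, and then $a\in U$. ∎

### 4.2 Choosing the model

We want a set $U$ in which every element has a twin that a given proof cannot distinguish from it. Pigeonhole alone does not suffice. Deleting the elements without twins changes the truth of past formulas, and this may separate other twins. The next lemma bounds how often that can happen.

For $a\in U$, let *block* $a$ consist of $r_a$ and the grid points $(k,i,a)$ with $\mu(k,i)=1$. No edge joins two different blocks. Let $V$ be the set of points outside the blocks. It does not depend on $U$, and

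$$
|V|\le3+3(3n+1)N_{n-1}.\tag{1}
$$

For $U'\subseteq U$, the model $M_{U'}$ is the induced submodel of $M_U$ obtained by deleting blocks.

**Lemma 6.** Let $\Theta$ be a set of $s$ modalized formulas that contains all modalized subformulas of its members. Suppose $N_n>(4|V|+4)^s$. Then there is a nonempty $U\subseteq C_n$ in which every $a$ has a *twin*: an element $b\in U\setminus\{a\}$ such that, for $i=0,1$, the points $(0,i,a)$ and $(0,i,b)$ agree on $\Theta$ in $M_U$.

*Proof.* List $\Theta$ as $\chi_1,\dots,\chi_s$ in order of nondecreasing length. Say that a diamond formula is *witnessed* where it is true, and a box formula where it is false. Let $\nu_j(U)$ be the number of points of $V$ at which $\chi_j$ is witnessed in $M_U$. Put $\nu(U)=(\nu_1(U),\dots,\nu_s(U))$.

*Claim.* If $\emptyset\neq U'\subseteq U$, then either the two models agree on $\Theta$ at every point of $M_{U'}$, or $\nu(U')$ is lexicographically smaller than $\nu(U)$.

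Let $j$ be least such that the models disagree on $\chi_j$ at some point of $M_{U'}$. The immediate subformula of $\chi_j$ is a Boolean combination of atoms and earlier members of $\Theta$. So the models agree on it. Hence, wherever $\chi_j$ is witnessed in the submodel, it is witnessed in $M_U$.

A point of a remaining block has the same successors and predecessors in both models. So the disagreement occurs in $V$, and $\nu_j(U')<\nu_j(U)$. The earlier coordinates are equal. This proves the claim.

Define the *profile* of $a$ to be the truth values of $\Theta$ at $(0,0,a)$ and $(0,1,a)$. There are at most $4^s$ profiles. Start with $U_0=C_n$. Obtain $U_{t+1}$ by deleting from $U_t$ every element whose profile in $M_{U_t}$ is unique.

Each step deletes at most $4^s$ elements. So, with $L=(|V|+1)^s$, the sets $U_0,\dots,U_L$ are nonempty. The vector $\nu$ takes at most $L$ values, so it fails to decrease at some step from $U_t$ to $U_{t+1}$ with $t<L$. By the claim, profiles do not change at that step. Every element of $U_{t+1}$ shared its profile with another element of $U_t$, and that element also survived. Take $U=U_{t+1}$. ∎

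### 4.3 From models to proof length

**Lemma 7.** For $n\ge5$, every $\mathsf H$-proof of $\varphi_n$ contains at least $\mathrm{tow}(n)^{3/2}$ distinct modalized subformulas.

*Proof.* Let $\Theta$ be the set of these subformulas, and let $s=|\Theta|$. Suppose $N_n>(4|V|+4)^s$, and take $U$ from Lemma 6.

We check that every axiom $\Diamond\Box A\to\Box\Diamond A$ used in the proof is true everywhere in $M_U$. Let $y,z$ be successors of one point, with $y\models\Box A$. We need $z\models\Diamond A$. This is clear if $y$ and $z$ have a common successor.

Otherwise, by Lemma 5(i), $y=(0,i,a)$ and $z=(0,1-i,a)$ for some $i\in\{0,1\}$. Let $b$ be a twin of $a$. Since $\Box A\in\Theta$, the point $(0,i,b)$ satisfies $\Box A$. By Lemma 5(ii), it has a common successor with $z$. So $z\models\Diamond A$.

The other axioms hold in all models, and the rules preserve truth at all points of a model. So $\varphi_n$ is true everywhere in $M_U$, contradicting Lemma 4. Therefore $N_n\le(4|V|+4)^s$.

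Put $N=N_{n-1}$, so that $N\ge\max(4,n)$. By (1), $4|V|+4\le52N^2\le N^5$. Also $N_n\ge2^{N/2}$. Hence

$$
s\ge\frac{N}{10\log N}.
$$

We have $N_3\ge2\,\mathrm{tow}(4)$. For $t\ge3$ we have $N_{t+1}\ge2^{N_t}/(N_t+1)\ge2\cdot2^{N_t/2}$. By induction, $N_t\ge2\,\mathrm{tow}(t+1)$ for $t\ge3$. With $K=N_{n-2}\ge184756$ this gives

$$
s\ge\frac{2^K}{10K(K+1)}\ge2^{3K/4}\ge\mathrm{tow}(n)^{3/2}.\qquad∎
$$

**Proof of Theorem 1(b) and (c).** Take an $\mathsf H$-proof of $\varphi_n$ with $m$ modal steps. The schema of each modal step explicitly shows at most four modal operators. Let $\Theta_0$ consist of the formulas headed by these operator occurrences, together with the modalized subformulas of $\varphi_n$. Then $|\Theta_0|\le4m+|\varphi_n|$.

Define a map $A\mapsto A^*$ that fixes atoms and commutes with the Boolean connectives. For a modal operator $O$, put $(OA)^*=O(A^*)$ if $OA\in\Theta_0$, and $(OA)^*=\bot$ otherwise.

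This map fixes $\varphi_n$. It preserves tautologies, modus ponens, and every modal step of the given proof. Every modalized subformula of the resulting proof has the form $\chi^*$ with $\chi\in\Theta_0$. By Lemma 7, for $n\geq 5$,

$$
4m+|\varphi_n|\ge\mathrm{tow}(n)^{3/2}.\tag{2}
$$

This gives the first part of (b).

In a proof with the substitution rule, every substitution instance of line $j$ has a substitution-free proof with fewer than $2^j$ lines, by induction on $j$. This gives the second part of (b).

A proof with $k$ distinct sequents in a locally sound calculus yields an $\mathsf H$-proof with at most $b(k+1)$ modal steps. By (2), $k\ge\mathrm{tow}(n)$ for large $n$. This gives (c). ∎

Inequality (2) does not depend on the lengths of the formulas in the proof. It therefore also applies to extended Frege proofs, by substituting away the extension variables.

## 5. The upper bound

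Fix $P$. Constants in this section may depend on $P$. Suppose $\varphi$ has a cut-free labelled proof of height $h$, and put $\ell=h+|\varphi|$.

We first show that boundedly many axiom instances imply $\varphi$. From these we build a proof on trees with cuts of rank $O(\ell)$. We then eliminate the cuts and pass to the display calculus.

In auxiliary formulas we allow conjunctions of any finite arity. The formula $+\bigwedge_iA_i$ is conjunctive, with components $+A_i$. The *rank* of a literal is 0. Any other signed formula has rank one more than the maximum rank of its components, where the empty maximum is 0.

### 5.1 The axiom instances that are needed

Let $\Gamma_0$ be the set of subformulas of $\varphi$. Let $\Lambda_d$ be the set of conjunctions that choose one of $F$ and $\neg F$ for each $F\in\Gamma_d$. Put

$$
\Gamma_{d+1}=\Gamma_d\cup\{\Diamond\eta,\blacklozenge\eta:\eta\in\Lambda_d\}.
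$$

Let $\kappa\ge1$ bound the modal depths of the axioms in $P$. Let $\Delta$ consist of all instances of these axioms under substitutions with values in $\Lambda_d$, for $d\le\kappa h$. Let $\Sigma$ be the set of subformulas of $\Delta\cup\{\varphi\}$. Then $|\Sigma|\le\mathrm{tow}(O(\ell))$, and all members of $\Sigma$ have rank less than some $\rho=O(\ell)$.

**Lemma 8.** If $\Delta$ is true at all points of a model $M$, then so is $\varphi$.

*Proof.* Write $u\equiv_dv$ if $u$ and $v$ agree on $\Gamma_d$. If $u\equiv_{d+1}v$, then every successor of $u$ is $\equiv_d$ to a successor of $v$. The same holds for predecessors.

A *$d$-realization* of a sequent is a map $f$ from labels to points of $M$ such that:

- the signed formulas at $x$ hold at $f(x)$, where $-F$ holds if $F$ is false;
- for each edge $x\to y$ of the sequent, $M$ has an edge $u\to v$ with $u\equiv_df(x)$ and $v\equiv_df(y)$.

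All formulas in the given proof lie in $\Gamma_0$. We show that if the conclusion of one of its inferences has a $(d+\kappa)$-realization $f$, with $d+\kappa\le\kappa h$, then some premise has a $d$-realization.

The Boolean rules are immediate. For an existential formula, send the fresh label to a witness. For a universal formula, use the edge $u\to v$ and agreement on $\Gamma_0$.

Consider the geometric rule for $A\to\bigvee_jB_j$, applied along $g$. Let $\sigma(p)$ be the member of $\Lambda_d$ true at $f(g(v_p))$. Let $A'$ be a subformula occurrence of $A$, of modal depth $e$, located at the vertex $a$ of $[A]$. We claim that $A'\sigma$ holds at every point that is $\equiv_{d+e}f(g(a))$.

This follows by induction on $A'$. Atoms, $\top$ and conjunctions are immediate. For a diamond, take the edge of $M$ supplied by the realization. Transfer it to the given point by the first paragraph, losing one level of equivalence, and apply the induction hypothesis.

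Thus $f(g(o))\models A\sigma$. By $\Delta$, some $B_j\sigma$ holds at this point. So $[B_j]$ maps into $M$, preserving edges, with its root sent to $f(g(o))$ and each vertex marked $p$ sent to a point $\equiv_df(g(v_p))$. Extend $f$ by this map. Labels that the rule identifies have $\equiv_d$-equivalent images. Choosing representatives gives a $d$-realization of the $j$th premise.

If $\varphi$ failed at a point, the end sequent would have a $\kappa h$-realization. Following a branch, we would reach a leaf with a $0$-realization, which is impossible. ∎

### 5.2 A calculus on trees

A *tree* is a nonempty sequent whose graph is an orientation of an undirected tree, with a set of signed formulas at each vertex. We write $T+x{:}E$ for $T$ with $E$ added at $x$.

The tree calculus has the initial sequents and logical rules of §2, with two changes. Principal formulas are always retained, and the conjunctive rule adds one component at a time. It has two further rules.

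- *Cut:* infer $T$ from $T+x{:}E$ and $T+x{:}\bar E$.
- *Copy:* let $A\to\bigvee_jB_j$ be in $P$, and let $g:[A]\to T$ preserve edges. Infer $T$ from the trees $T_j$ defined as follows. Attach a fresh $[B_j]$ to $T$ by identifying its root with $g(o)$. Then, for each occurrence of an atom $p$ at a vertex $b$ of $[B_j]$, attach a fresh copy of all of $T$, identifying the copy of $g(v_p)$ with $b$.

Write $\vdash^k_rT$ if $T$ has a proof of height at most $k$ whose cuts all have rank less than $r$. By induction on rank, a tree with $E$ and $\bar E$ at one vertex has a cut-free proof of height at most twice the rank of $E$.

A *homomorphism* of trees preserves edges and signed formulas. An edge-preserving map $f:T\to U$ is a *weak homomorphism* if, for each $E$ at each vertex $x$, one of the following holds:

- $E$ is at $f(x)$;
- $E$ is disjunctive and one of its components is at $f(x)$;
- $E$ is existential and its component is at a neighbour of $f(x)$.

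**Lemma 9.** If $\vdash^k_rT$ and $f:T\to U$ is a weak homomorphism, then $\vdash^k_rU$.

*Proof.* Induct on $k$. Literals are preserved, so initial trees map to initial trees. If the principal formula of the last rule is missing from its image vertex, then one premise maps weakly to $U$ itself.

Otherwise apply the same rule to $U$ at the image vertices. The map $f$ extends to the corresponding premises. For the copy rule, use $f\circ g$ and send each copy of $T$ to the corresponding copy of $U$. ∎

**Lemma 10.** Let $T_\varphi$ be a single vertex carrying $-\varphi$. Then $\vdash^k_\rho T_\varphi$ for some $k\le\mathrm{tow}(O(\ell))$.

*Proof.* A *type* chooses one sign for each formula of $\Sigma$. We regard it as a one-vertex tree. First discard every type that contains any of the following:

- a conjunctive formula and the conjugate of one of its components;
- a disjunctive formula and the conjugates of all its components;
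- $-D$ for some $D\in\Delta$.

Each of these types has a proof of height $O(\rho)$. This is immediate in the first two cases.

In the third case, let $D=A\sigma\to\bigvee_jB_j\sigma$. Add $+A\sigma$ and all $-B_j\sigma$. Decompose $+A\sigma$ to create $[A]$, with $+\sigma(p)$ at $v_p$, and apply the copy rule. In the $j$th premise, every vertex of $[B_j]$ marked $p$ carries $+\sigma(p)$. Decompose $-B_j\sigma$ along $[B_j]$. Every branch then reaches $-\top$ or a conjugate pair.

For types $t,t'$, write $t\to t'$ if $t'$ contains the components of the forward universal formulas of $t$, and $t$ contains the components of the backward universal formulas of $t'$. Now repeatedly discard a type $t$ if it contains an existential formula whose component lies in no remaining neighbour of $t$.

To prove such a $t$, apply the existential rule and cut on all of $\Sigma$ at the new vertex. Each branch places a type $t'$ there. One of three cases applies.

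- The type $t'$ contains the conjugate of the component. Then we have a conjugate pair.
- The required relation between $t$ and $t'$ fails. Then one universal rule produces a conjugate pair.
- The type $t'$ was discarded earlier. Then Lemma 9 applies.

So the $j$th discarded type has a proof of height at most $j(|\Sigma|+O(\rho))$.

The surviving types, if there are any, form a model under $\to$, with $p$ true at the types containing $+p$. By induction on rank, each of them satisfies all its signed formulas. So $\Delta$ is true everywhere. By Lemma 8, no survivor contains $-\varphi$.

To prove $T_\varphi$, cut on all of $\Sigma$. Every branch gives a discarded type or a conjugate pair. The height is at most $(2^{|\Sigma|}+1)(|\Sigma|+O(\rho))$. ∎

### 5.3 Cut elimination

**Lemma 11.** Let $E$ be a literal, conjunctive or universal formula of rank at most $r$. Suppose $\vdash^a_rS+s{:}\bar E$ and $\vdash^b_rT$. Let $f:T\to U$ preserve edges and all signed formulas, except possibly some occurrences of $E$. Suppose that for each such exceptional occurrence, at a vertex $x$, some homomorphism $S\to U$ sends $s$ to $f(x)$. Then $\vdash^{a+b}_rU$.

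*Proof.* Induct on $b$. Suppose $T$ is initial. If $U$ is not initial, then an exceptional occurrence of the literal $E$ shares its vertex with $\bar E$. So $S+s{:}\bar E$ maps homomorphically to $U$, and Lemma 9 applies.

Suppose the last rule does not have an exceptional occurrence as its principal formula. Apply the same rule to $U$, and extend $f$ to the premises as in Lemma 9. The hypothesis persists. In particular, for an exceptional occurrence in a copy of $T$, map $S$ into the corresponding copy of $U$. The induction hypothesis then finishes this case.

Finally, suppose the principal formula is an exceptional $E$ at $x$. The premise is $T+y{:}F$, where $F$ is a component of $E$ and $y$ is $x$ or a neighbour of $x$. The induction hypothesis gives

$$
\vdash^{a+b-1}_rU+f(y){:}F.
$$

The given homomorphism $S\to U$ is a weak homomorphism from $S+s{:}\bar E$ to $U+f(y){:}\bar F$. Lemma 9 gives

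$$
\vdash^a_rU+f(y){:}\bar F.
$$

Cut on $F$, whose rank is less than $r$. ∎

**Lemma 12.** If $\vdash^k_{r+1}T$, then $\vdash^{2^k}_rT$.

*Proof.* Induct on $k$. The only nontrivial case is a final cut of rank $r$. Name its premises $T+x{:}E$ and $T+x{:}\bar E$ so that $E$ is a literal, conjunctive or universal formula. By induction, both have proofs of height at most $2^{k-1}$ with cuts of rank less than $r$. Apply Lemma 11 to the identity map $T+x{:}E\to T$, with $S=T$ and $s=x$. ∎

Applying Lemma 12 a total of $\rho$ times to Lemma 10, we obtain a cut-free proof of $T_\varphi$ of height $\mathrm{tow}(O(\ell))$. Only subformulas of $\varphi$ occur in it.

### 5.4 From trees to display sequents

We use the standard correspondence between trees and structures [1, 12]. For a tree $T$ rooted at $x$, let $X(T,x)$ be the $\circ$-product of:

- $A$ for each $+A$ at $x$, and ${*}A$ for each $-A$ at $x$;
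- ${*}{\bullet}{*}Y$ for each subtree at a successor of $x$, where $Y$ is the structure of that subtree;
- $\bullet Y$ for each subtree at a predecessor of $x$.

The empty product is $I$. Represent $T$ by the sequent $X(T,x)\vdash I$. The sequents $X\circ{*}{\bullet}{*}Y\vdash I$ and ${\bullet}X\circ Y\vdash I$ are interderivable by the display and unit rules. So the root can be changed at polynomial cost.

**Lemma 13.** If there is a homomorphism $f:T\to U$, then the sequent of $U$ has a cut-free derivation of polynomial size from the sequent of $T$.

*Proof.* Suppose $f$ identifies two predecessors, or two successors, of one vertex. Merge them, using the derivable rule from ${\bullet}X\circ{\bullet}Y\vdash Z$ to ${\bullet}(X\circ Y)\vdash Z$, or its analogue for ${*}{\bullet}{*}$ [12, Fig. 4]. Contract repeated formulas.

When no merger remains, the induced map is locally injective. A locally injective map between trees preserves non-backtracking paths, so it is injective. Weakening supplies the rest of $U$. ∎

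**Proof of Theorem 2.** We simulate each inference of the cut-free tree proof, with conclusion $T$, at polynomial cost.

An initial tree follows from $p\vdash p$ and Lemma 13. The cases $-\top$ and $+\bot$ are similar.

For a logical rule, display the component in each premise and apply the corresponding display-calculus rule. In the conjunctive case, first weaken in any missing component. The result represents a tree that maps homomorphically to $T$. For example, take $+\Box A$ at $x$ and an edge $x\to y$. From $A\vdash{*}X(T,y)$ we infer $\Box A\vdash{\bullet}{*}X(T,y)$. This represents $T$ with a new predecessor of $y$ carrying $+\Box A$, and the new vertex maps to $x$. Lemma 13 finishes the simulation.

For the copy rule, substitute $X(T,g(v_p))$ for $X_p$, and put $Z={*}X(T,g(o))$. The sequent of $T_j$ is then interderivable with $\psi(B_j)\vdash Z$. Kracht's rule gives $\psi(A)\vdash Z$. This represents $T$ with $[A]$ attached at $g(o)$ and a copy of $T$ attached at each $v_p$. That tree maps homomorphically to $T$, by $g$ on $[A]$ and by the identity on $T$ and its copies. Apply Lemma 13.

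The cut-free tree proof has height $k\le\mathrm{tow}(O(\ell))$ and bounded branching. Read upwards, each rule multiplies the number of vertices by at most a constant. So the display proof has size $(2^k|\varphi|)^{O(1)}\le\mathrm{tow}(O(\ell))$. It ends in ${*}\varphi\vdash I$, from which $I\vdash\varphi$ follows. ∎

For the formulas $\varphi_n$ we have $h+|\varphi_n|=O(n)$. By Theorem 1(c), the linear height of the tower in Theorem 2 is therefore necessary.

## 6. Scope of the results

Inequality (2) also applies when a single inference needs more than constantly many modal steps, as with deep inference in nested sequents. If each inference can be justified in $\mathsf H$ at a cost elementary in its size, then the proofs of $\varphi_n$ still have non-elementary size. A calculus for K.2 that matches the labelled one must give up this property, for instance by naming worlds. The argument does not cover rules that are admissible but not derivable.

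The construction in Theorem 2 is not rule by rule: it uses only the end formula and the height of the labelled proof. By Theorem 1, no finer use of that proof can give an elementary bound in general. It remains open which primitive logics admit a polynomial translation.
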